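# Curves That Must Be Retraced Everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Lutz, and Mayordomo found a simple, rectifiable, polynomial time computable plane curve whose computable parametrizations all have unbounded retracing. We construct a simple, rectifiable, polynomial time computable plane curve such that every computable parametrization visits *every* point uncountably many times, and every nonconstant computable path in the curve has infinite $p$-variation for all $p\ge 1$. We also determine how much retracing can be forced. A polynomial time computable curve can force $2^{h(r)}$ retracings at scale $2^{-r}$ if and only if $h$ is polynomially bounded. For curves that are smooth except at one endpoint and have a parametrization with Lipschitz $q$th derivative, the critical exponent is $1/(q+1)$.

## 1 Introduction

A particle that is confined to a simple curve $\Gamma$ can cover it by moving steadily from one end to the other. If an algorithm has to steer the particle, this may be impossible. Gu, Lutz, and Mayordomo [5] constructed a simple, rectifiable plane curve, smooth except at one endpoint, such that each computable parametrization retraces some subcurve $m$ times for every $m$. Their curve has a parametrization of finite total length whose position, velocity, and acceleration are Lipschitz and computable in polynomial time.

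The retracing in that example is mild. It accumulates only at one endpoint. The given parametrization visits each point finitely often, and it retraces a subcurve of diameter $2^{-r}$ only $O(r)$ times.

This paper shows that retracing can be forced at every point, and at any rate compatible with the computability of the curve. For each computable function $h:\mathbb N\to\mathbb N$, our main theorem gives a plane curve $\mathbf\Gamma$ with the following properties.

1. $\mathbf\Gamma$ is *simple* and *rectifiable*.
2. $\mathbf\Gamma$ is *computable*. If $h$ is a polynomial, then $\mathbf\Gamma$ is *polynomial time computable*.
3. $\mathbf\Gamma$ *must be retraced at rate* $2^h$. For every nonconstant computable path $f$ in $\mathbf\Gamma$, however small its range, and all sufficiently large $r$, there is a subcurve of diameter at least $2^{-r}$ that $f$ retraces at least $2^{h(r)}$ times.
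4. $\mathbf\Gamma$ *must be retraced everywhere*. For every computable parametrization $f$ and every $x\in\mathbf\Gamma$, the set $f^{-1}(x)$ has $2^{\aleph_0}$ connected components.

With $h(r)=r^2$, we obtain a polynomial time computable curve of length less than $2$ along which every nonconstant computable motion travels an infinite distance and satisfies no Hölder condition. The rates in property 3 are optimal for both computable and polynomial time computable curves.

Such a curve cannot have a computable parametrization of finite total length, and we show that it cannot have a smooth subcurve. We therefore also prove two results for curves that are smooth except at one endpoint.

I. For each $q\in\mathbb N$ and $0<\alpha<1/(q+1)$, such a curve can force $2^{\alpha r}$ retracings at scale $2^{-r}$ while having a parametrization whose derivatives through order $q$ are Lipschitz and polynomial time computable. No $\alpha>1/(q+1)$ is possible.

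II. Such a curve can be simple, rectifiable, and polynomial time computable, and yet have no computable parametrization of finite total length.

The case $q=2$ of I retains every assertion of the main theorem of [5] and strengthens its retracing conclusion to an optimal power law.

Before [5], Miller [8] had found an arc that is a computable compact set but has no computable one-to-one parametrization. Daniel and McNicholl [3] later related the existence of such parametrizations to effective local connectivity. Zheng and Rettinger [12] showed that some point on a simple, rectifiable, computable curve lies on no rectifiable curve with a computable one-to-one parametrization. McNicholl [7] found a point on a nonsimple computable curve of computable length that lies on no computable arc. Corollary 3.13 gives a stronger form of the Zheng–Rettinger separation. To our knowledge, no earlier example forces infinite total length, or infinitely many visits to every point.

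The basic device comes from [5]: a back-and-forth motion is pulled apart, by a very small amount, if some computation halts. We nest these folds at all places and scales. We also replace the halting problem by a sparse version of Post's simple set [9], which makes computable paths respect almost all folds while keeping the curve rectifiable. Approximating a folding map by embeddings in a thin strip is classical in continuum theory (see Bing [2]), as are continuous functions with uncountable level sets (see Gillis [4]).

## 2 Paths, Computability, and Retracing

A *path* is a continuous function $f:[a,b]\to\mathbb R^2$, where $a<b$ are rational. It is a path *in* $\Gamma$ if $\operatorname{range}(f)\subseteq\Gamma$, and a *parametrization* of $\Gamma$ if equality holds. For $p\ge1$, the *$p$-variation* of $f$ is the supremum of $\sum_i|f(t_{i+1})-f(t_i)|^p$ over all dissections of $[a,b]$. The $1$-variation is the *total length* of $f$.

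A *simple curve* is the range of a one-to-one path, and its *length* is the total length of that path. It is *rectifiable* if this length is finite. A *subcurve* is a compact connected subset with more than one point. A simple curve is *smooth* if it has a one-to-one $C^1$ parametrization with nonvanishing derivative. It is *smooth except at one endpoint* if all subcurves that avoid this endpoint are smooth.

Computability and polynomial time computability refer to the bit model [6, 11], as in [5]. A curve is (polynomial time) computable if one of its parametrizations is. We use two standard facts.

- A computable path $f$ has a computable *modulus* $g$, meaning that $|t-t'|\le2^{-g(r)}$ implies $|f(t)-f(t')|\le2^{-r}$. If $f$ is polynomial time computable, then $g$ can be taken to be a polynomial.
- The minimum of a computable function on a compact rational polytope is computable, uniformly in the data. Positivity of this minimum is therefore a computably enumerable (c.e.) condition.

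**Definition.** Let $f$ be a path in a simple curve $\Gamma$, and let $\Delta$ be a subcurve of $\Gamma$.

1. $f$ *retraces $\Delta$ at least $m$ times* if it maps each of $m+1$ disjoint closed intervals onto $\Delta$. It has *unbounded retracing* if, for every $m$, this holds for some $\Delta$.
2. A *traversal* of $\Delta$ is a closed interval whose endpoints $f$ maps to the two endpoints of $\Delta$, and whose interior $f$ maps into the rest of $\Delta$.
3. A *visit* to a point $x$ is a connected component of $f^{-1}(x)$.
4. $f$ *follows* a list $(x_0,\dots,x_k)$ if there are times $t_0,\dots,t_k$, in nondecreasing or nonincreasing order, with $f(t_i)=x_i$ for all $i$.

**Observation 2.1.** Let $f$ and $\Delta$ be as above.

1. If $\Delta$ lies between $f(t)$ and $f(t')$ along $\Gamma$, then the interval between $t$ and $t'$ contains a traversal of $\Delta$.
2. If $x_0,\dots,x_k\in\operatorname{range}(f)$ occur in this order along $\Gamma$, then $f$ follows $(x_0,\dots,x_k)$.
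3. If $f$ follows a list of $2m+2$ points that alternate between the endpoints of $\Delta$, then $f$ has $m+1$ disjoint traversals of $\Delta$.
4. For computable $f$ and computable points $x_i$, the condition that $f$ does not follow $(x_0,\dots,x_k)$ is c.e., uniformly in these data.

*Proof.* Identify $\Gamma$ with an interval. Parts 1 and 2 follow from the intermediate value theorem, and part 3 follows from part 1. The condition in part 4 says that $\sum_i|f(t_i)-x_i|$ has a positive minimum over the monotone tuples of times. ∎

We use the following version of Post's construction [9]. Let $W_1,W_2,\dots$ be a standard enumeration of the c.e. sets. A function $g$ is *fixed-point free* if $W_{g(e)}\neq W_e$ for all $e$.

**Lemma 2.2.** Let $U$ be an infinite decidable set, and let $\operatorname{ph}:U\to\mathbb Z^+$ be computable and finite-to-one. There is an infinite c.e. set $A\subseteq U$ with the following properties.

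1. For each $r\ge1$, at most $\log_4r$ elements $c\in A$ have $\operatorname{ph}(c)\le r$.
2. Every c.e. subset of $U\setminus A$ is finite.
3. Every oracle that enumerates an infinite subset of $U\setminus A$ computes a fixed-point free function.

*Proof.* For each $e\ge1$, put into $A$ the first $c\in U$ with $\operatorname{ph}(c)\ge4^e$ that appears in $W_e$, if there is one. Part 1 is immediate. Every infinite $W_e\subseteq U$ contributes an element to $A$. This gives part 2, which implies that $A$ is infinite.

For part 3, the oracle finds some $c_e\in U\setminus A$ with $\operatorname{ph}(c_e)\ge4^e$ and outputs an index for $\{c_e\}$. If $W_e$ were $\{c_e\}$, then $c_e$ would be in $A$. ∎

## 3 An Efficiently Computable Curve That Must Be Retraced Everywhere

We first define the curve and describe it informally. We then state the main theorem and prove it in a sequence of lemmas. A map on $[0,1]$ is *polygonal* if it is continuous and piecewise affine, with finitely many rational breakpoints and rational values at them.

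**Construction 3.1.** Let $h:\mathbb N\to\mathbb N$ be computable and nondecreasing. (Every computable function is bounded by such an $h$.)

(1) For $r\ge1$, let $\ell_r=h(2r)+2r+1$ and $N_r=\ell_1+\dots+\ell_r$, with $N_0=0$. Define
$$\mu_{N_{r-1}+i}=2^{-r}(2-i/\ell_r)\quad(0\le i\le\ell_r),\qquad \rho_n=\mu_n/\mu_{n-1}.$$
Thus $\mu_n$ decreases from $\mu_0=1$, and $\mu_{N_r}=2^{-r}$. For $N_{r-1}<n\le N_r$, we have $\rho_n\ge\frac12$ and $(1-\rho_n)/2\ge1/(4\ell_r)$.

(2) A *cell* is a nonempty word $c$ over $\{0,1,2\}$. Its *level* is its length $|c|$, and its *phase* $\operatorname{ph}(c)$ is the $r$ with $N_{r-1}<|c|\le N_r$. Let $\mathcal C$ be the set of cells, and obtain $A\subseteq\mathcal C$ from Lemma 2.2. Fix a computable enumeration $a_1,a_2,\dots$ of $A$ without repetitions, and let $A_j=\{a_1,\dots,a_j\}$, with $A_0=\emptyset$.

(3) Divide $[0,1]$ into three consecutive intervals of lengths $(1-\rho_n)/2$, $\rho_n$, and $(1-\rho_n)/2$. Let $\beta_{n,0},\beta_{n,1},\beta_{n,2}$ be the increasing affine maps of $[0,1]$ onto these intervals. Let
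$$\kappa_1(u)=\frac u3,\qquad\kappa_2(u)=\frac{2-u}3,\qquad\kappa_3(u)=\frac{2+u}3.$$

(4) An *address* of level $n$ is a word $w=(d_1,i_1)\cdots(d_n,i_n)$ over $\{0,1,2\}\times\{1,2,3\}$. Its *label* is $c(w)=d_1\cdots d_n$. For $B\subseteq\mathcal C$, define affine maps $\varphi^B_w:[0,1]\to[0,1]$ as follows. The empty address gives the identity, and for $w$ of level $n-1$,
$$\varphi^B_{w(d,i)}=\begin{cases}\varphi^B_w\circ\beta_{n,d}\circ\kappa_i&\text{if }c(w)d\in B,\\ \varphi^B_w\circ\beta_{n,d}&\text{otherwise.}\end{cases}$$
We call $I^B_w=\varphi^B_w([0,1])$ a *$B$-interval*. We call $\varphi^B_w(\beta_{n,d}([0,1]))$ a *$B$-block* of level $n$ with label $c(w)d$.

(5) For $B\subseteq B'\subseteq\mathcal C$, let $\pi_{B',B}:[0,1]\to[0,1]$ be the continuous map that sends each $I^{B'}_w$ onto $I^B_w$. (See Lemma 3.4.)

(6) Define one-to-one polygonal paths $\gamma_j$ by the following nonterminating algorithm, which is equipped with a step counter. Start with $\gamma_0(u)=(u,0)$. At stage $j\ge1$, do the following.

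- Compute $A_j$ and $\pi_j=\pi_{A_j,A_{j-1}}$.
- Using Lemma 3.5, compute a polygonal $z_j$ and a rational $\eta_j>0$ such that $\gamma_{j-1}\circ\pi_j+\eta z_j$ is one-to-one for all $0<\eta\le\eta_j$.
- Compute an integer $L_j\ge1$ that bounds $\sup|z_j|$ and the Lipschitz constant of $z_j$.
- Compute a rational $\delta_{j-1}>0$ such that $|\gamma_{j-1}(u)-\gamma_{j-1}(u')|\ge\delta_{j-1}$ whenever $|u-u'|\ge2^{-(j-1)}$.
- Wait until the number of steps since the start of the algorithm reaches a value $T_j\ge2$ with $2^{-T_j}\le\min\{\eta_j,\,1/L_j,\,\delta_{j-1}/8\}$.
- Put $y_j=4^{-T_j}z_j$ and $\gamma_j=\gamma_{j-1}\circ\pi_j+y_j$.

(7) Let
$$\gamma=(\pi_{A,\emptyset},0)+\sum_{j\ge1}y_j\circ\pi_{A,A_j},\qquad \vec s=\gamma\circ\pi_{\mathcal C,A},\qquad\mathbf\Gamma=\operatorname{range}(\vec s).$$

Informally, each cell names an interval of the horizontal axis. The particle $\vec s$ crosses this interval forward, backward, and forward again, and during each pass it treats the three subcells in the same way. If the cell is not in $A$, the three passes coincide. If it is in $A$, they are separate strands of $\mathbf\Gamma$, but they are so close together that the separation cannot be seen before the cell is enumerated.

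A path in $\mathbf\Gamma$ can save itself the extra passes only at cells outside $A$. A computable path that did so infinitely often would enumerate infinitely many such cells, which Lemma 2.2 forbids. Since $A$ is sparse, the separated strands add little length.

**Theorem 3.2 (main theorem).** Let $h$, $\vec s$, and $\mathbf\Gamma$ be as in Construction 3.1, and let $f$ be any nonconstant computable path in $\mathbf\Gamma$.

1. $\mathbf\Gamma$ is a simple curve of length less than $2$.
2. $\vec s$ is computable. If $h$ is a polynomial, then $\vec s$ is computable in polynomial time.
3. For all sufficiently large $r$, the path $f$ retraces some subcurve of diameter at least $2^{-r}$ at least $2^{h(r)}$ times.
4. Suppose that $\operatorname{range}(f)$ is a neighborhood of $x$ in $\mathbf\Gamma$. Then $f$ makes $2^{\aleph_0}$ visits to $x$, and for every $m$ it retraces some subcurve containing $x$ at least $m$ times. In particular, this holds at every $x\in\mathbf\Gamma$ if $f$ is a parametrization of $\mathbf\Gamma$.

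We begin by showing that the construction can be carried out. The first observation follows by induction on the level.

**Observation 3.3.**

1. The $B$-intervals of level $n$ cover $[0,1]$. Two addresses of level $n$ give the same map $\varphi^B_w$ if they have the same label $d_1\cdots d_n$ and agree in $i_k$ whenever $d_1\cdots d_k\in B$. Otherwise their intervals have disjoint interiors.
2. The interval $I^\emptyset_w$ depends only on $c=c(w)$. Denote it by $I_c$ and its length by $\lambda(c)$. The intervals $I_c$ of a given level lie from left to right in lexicographic order.
3. If exactly $b$ prefixes of $c=c(w)$ are in $B$, then $|I^B_w|=3^{-b}\lambda(c)\le\lambda(c)\le\mu_{|c|}$.

**Lemma 3.4.** For $B\subseteq B'$, there is a unique continuous map $\pi_{B',B}$ that sends each $I^{B'}_w$ onto $I^B_w$. It has the following properties.

1. $\pi_{B',B}(\varphi_w^{B'}(e))=\varphi^B_w(e)$ for $e\in\{0,1\}$.
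2. $\pi_{B',B}\circ\pi_{B'',B'}=\pi_{B'',B}$ whenever $B'\subseteq B''$.
3. If $B'$ is finite, then $\pi_{B',B}$ is polygonal, is constant on no interval, and can be computed from $B$ and $B'$.

*Proof.* Let $\pi^{(n)}$ equal $\varphi^B_w\circ(\varphi^{B'}_w)^{-1}$ on each interval $I^{B'}_w$ of level $n$. By Observation 3.3, this does not depend on the address chosen for the interval.

We check by induction that these pieces fit together continuously. The map $\pi^{(0)}$ is the identity. On a $B'$-block of level $n$, the map $\pi^{(n)}$ equals $\pi^{(n-1)}$ unless the label of the block is in $B'\setminus B$. In that case, $\pi^{(n)}$ runs forward, backward, and forward over the corresponding $B$-block, and it agrees with $\pi^{(n-1)}$ at both ends of the block. Thus $\pi^{(n)}$ is continuous.

For $m\ge n$ and $w$ of level $n$, the map $\pi^{(m)}$ sends $I^{B'}_w$ into $I^B_w$ and agrees with $\pi^{(n)}$ at the endpoints. Hence $\sup|\pi^{(m)}-\pi^{(n)}|\le\mu_n$. The uniform limit satisfies part 1 and sends each $I_w^{B'}$ onto $I_w^B$.

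Uniqueness holds because $\mu_n\to0$, and part 2 follows from uniqueness. If $B'$ is finite, the sequence $\pi^{(n)}$ is constant from the largest level in $B'$ onward, which gives part 3. ∎

**Lemma 3.5.** Let $g:[0,1]\to\mathbb R^2$ be polygonal and one-to-one. Let $\pi:[0,1]\to[0,1]$ be polygonal and constant on no interval. One can compute a polygonal $z:[0,1]\to\mathbb R^2$ and a rational $\eta^*>0$ such that $g\circ\pi+\eta z$ is one-to-one for all $0<\eta\le\eta^*$.

*Proof.* Choose rationals $0=\sigma_0<\dots<\sigma_m=1$ that include the breakpoints of $g$ and the $\pi$-images of $0$, $1$, and the breakpoints of $\pi$. Let $0=u_0<\dots<u_k=1$ be all the preimages of these numbers under $\pi$. Then $\pi$ maps each $[u_{i-1},u_i]$ affinely onto some $[\sigma_{j-1},\sigma_j]$.

Put $v_j=g(\sigma_j)$ and $e_j=v_j-v_{j-1}$. Since $g$ is one-to-one, $e_{j+1}$ is not a negative multiple of $e_j$. We can therefore find rational vectors $\nu_0,\dots,\nu_m$ with
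$$\det(e_j,\nu_j)>0\quad\text{and}\quad\det(e_{j+1},\nu_j)>0,$$
omitting the undefined condition when $j=0$ or $j=m$.

For $\eta^*>0$, let $S_j$ be the segment from $v_j$ to $v_j+\eta^*\nu_j$, and let $Q_j$ be the convex hull of $S_{j-1}\cup S_j$. For all sufficiently small $\eta^*$, the following hold.

- The $S_j$ are pairwise disjoint, and each $Q_j$ is a strictly convex quadrilateral with opposite sides $S_{j-1}$ and $S_j$.
- $Q_j\cap Q_{j+1}=S_j$, because these quadrilaterals lie on opposite sides of the line through $S_j$.
- $Q_j\cap Q_{j'}=\emptyset$ if $|j-j'|>1$, because the corresponding edges of $g$ are disjoint.

These conditions are decidable for rational $\eta^*$, so we can find such an $\eta^*$ by search.

Define $z(u_i)=u_i\nu_j$, where $\pi(u_i)=\sigma_j$, and interpolate linearly. For $0<\eta\le\eta^*$, the $i$th vertex of $g\circ\pi+\eta z$ is the point $v_j+\eta u_i\nu_j$ of $S_j$. Call $u_i$ its *height*. The heights strictly increase along the path, so the vertices are distinct.

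Each edge is a chord of some $Q_j$ from $S_{j-1}$ to $S_j$, and it meets these two sides only at its ends. Edges in different quadrilaterals can thus meet only at a common vertex. Of two edges in the same quadrilateral, the earlier one is lower on both sides, except that consecutive edges share one vertex. Such chords have no other intersection. Hence the path is one-to-one. ∎

The numbers $T_j$ strictly increase, and both $\sup|y_j|$ and the Lipschitz constant of $y_j$ are at most $2^{-T_j}$. Consequently,
$$\sum_{i\ge1}2^{-T_i}\le\frac12,\qquad\sum_{i>j}2^{-T_i}\le2^{1-T_{j+1}}\le\frac{\delta_j}4.\tag{3.1}$$
In particular, the series defining $\gamma$ converges uniformly. By Lemma 3.4, its $j$th partial sum is $\gamma_j\circ\pi_{A,A_j}$.

For each address $w$ and $e\in\{0,1\}$, define
$$P_w=\gamma(I^A_w)=\vec s\,(I^{\mathcal C}_w),\qquad x_w(e)=\gamma(\varphi^A_w(e))=\vec s\,(\varphi^{\mathcal C}_w(e)).$$
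We call $P_w$ a *piece*, and we give it the level and label of $w$.

**Lemma 3.6.** The path $\gamma$ is a one-to-one parametrization of $\mathbf\Gamma$ with total length less than $2$. For every address $w$,
$$\tfrac12\lambda(c(w))\le|x_w(1)-x_w(0)|\le\tfrac32\lambda(c(w)).\tag{3.2}$$

*Proof.* Since $\pi_{\mathcal C,A}$ is onto, $\gamma$ parametrizes $\mathbf\Gamma$. Once $A_j$ contains all cells of $A$ of level at most $n$, the map $\pi_{A,A_j}$ sends each $A$-interval of level $n$ onto itself. Hence $\pi_{A,A_j}$ tends uniformly to the identity.

Let $u\ne u'$. For large $j$, their images under $\pi_{A,A_j}$ are at least $2^{-j}$ apart, so their images under $\gamma_j\circ\pi_{A,A_j}$ are at least $\delta_j$ apart. By (3.1), $|\gamma(u)-\gamma(u')|\ge\delta_j/2$. Thus $\gamma$ is one-to-one.

Let $c=c(w)$. By Lemma 3.4,
$$x_w(1)-x_w(0)=(\lambda(c),0)+\sum_{j\ge1}\Big(y_j(\varphi^{A_j}_w(1))-y_j(\varphi^{A_j}_w(0))\Big).$$
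Since $|I_w^{A_j}|\le\lambda(c)$, the sum has norm at most $\lambda(c)/2$. This proves (3.2).

Let $b(c)$ be the number of prefixes of $c$ in $A$. There are $3^{b(c)}$ distinct pieces with label $c$. By (3.2), the polygon through the endpoints of the pieces of level $n$ has length at most $\frac32V_n$, where
$$V_n=\sum_{|c|=n}3^{b(c)}\lambda(c)=1+\sum_{c\in A,\ |c|\le n}\tfrac23\,3^{b(c)}\lambda(c).$$
The second equality follows by induction from $\lambda(c0)+\lambda(c1)+\lambda(c2)=\lambda(c)$.

List $A$ in order of nondecreasing level. Its $j$th cell $c$ has $b(c)\le j$. By Lemma 2.2, it also has $\operatorname{ph}(c)\ge4^j\ge4j$, so $\lambda(c)\le2^{1-4j}$. Therefore
$$V_n\le1+\frac43\sum_{j\ge1}\Big(\frac3{16}\Big)^j=\frac{17}{13}.$$
The meshes of these dissections tend to $0$, so $\gamma$ has total length at most $51/26<2$. ∎

**Lemma 3.7.** The path $\vec s$ is computable, and it is computable in polynomial time if $h$ is a polynomial.

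*Proof.* To approximate $\vec s(t)$ within $2^{-r}$, run the algorithm of Construction 3.1(6) for $r+3$ steps. Let $j$ be the largest index with $T_j\le r+3$, or $0$ if there is none. By (3.1),
$$\sup|\vec s-\gamma_j\circ\pi_{\mathcal C,A_j}|\le2^{1-T_{j+1}}\le2^{-r-3}.$$
If $j\ge1$, then $A_j$, $\gamma_{j-1}$, $\pi_j$, and $z_j$ have already been written down, so their descriptions have size $O(r)$. We can thus compute $\gamma_j$ in time polynomial in $r$. We can also compute an integer $k\geq1$, polynomially bounded in $r$, such that $\gamma_j$ has Lipschitz constant at most $2^{k-r-2}$.

Each $\mathcal C$-interval of level $N_k$ has length at least $(12\ell_k)^{-N_k}$. Obtain a rational $t'\in[0,1]$ within this distance of $t$. Descending one level at a time, find an address $w$ of level $N_k$ with $t'\in I_w^{\mathcal C}$. Then $t$ lies in this interval or an adjacent one.

The map $\pi_{\mathcal C,A_j}$ sends each of these intervals to an interval of length at most $2^{-k}$. Hence $\pi_{\mathcal C,A_j}(t)$ is within $2^{1-k}$ of $\varphi^{A_j}_w(0)$. The output $\gamma_j(\varphi_w^{A_j}(0))$ therefore has error at most $2^{-r-1}+2^{-r-3}$.

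If $h$ is a polynomial, then $N_k$ and the sizes of all the rationals involved are polynomially bounded in $r$. ∎

It follows that the points $x_w(e)$ are computable, uniformly in $w$. For an address $w$ and a digit $d$, let
$$X(w,d)=\big(x_{w(d,1)}(0),\ x_{w(d,1)}(1),\ x_{w(d,3)}(0),\ x_{w(d,3)}(1)\big).$$
The next observation is immediate from the definition of the $\kappa_i$ and the injectivity of $\gamma$.

**Observation 3.8.** The first and last points of $X(w,d)$ are the endpoints of the image under $\gamma$ of an $A$-block with label $c(w)d$.

1. If $c(w)d\in A$, then the four points are distinct and occur in this order along $\mathbf\Gamma$.
2. If $c(w)d\notin A$, then they alternate between the endpoints of the single piece $P_{w(d,1)}=P_{w(d,2)}=P_{w(d,3)}$.

We now show that computable paths must imitate $\vec s$.

**Lemma 3.9.** Let $f$ be a computable path in $\mathbf\Gamma$ whose range contains $P_w$. Then $f$ follows all but finitely many of the lists $X(v,d)$ in which $v$ extends $w$.

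*Proof.* Consider the set of cells $c(v)d$ such that $v$ extends $w$ and $f$ does not follow $X(v,d)$. It is c.e. by Observation 2.1(4). It is disjoint from $A$ by Observations 2.1(2) and 3.8(1). Hence it is finite. Each cell is the label of only finitely many addresses. ∎

Lemma 3.9 says that a fold is followed at least once. To multiply the effects of nested folds, we need it to be followed on every pass.

**Lemma 3.10.** Let $f$ be a computable path in $\mathbf\Gamma$. For all but finitely many addresses $w$ with $c(w)1\notin A$, every traversal of $P_w$ by $f$ contains two disjoint traversals of $P_{w(1,1)}$.

*Proof.* The continuous function $\xi=\pi_{A,\emptyset}\circ\gamma^{-1}$ maps $P_w$ onto $I_{c(w)}$. It sends $x_w(0)$ and $x_w(1)$ to the left and right endpoints of that interval, respectively.

For a cell $c$ of level $n$, let $L(c)$ be the union of the pieces of level $n$ whose labels are lexicographically at most $c$. Let $R(c)$ be the union of those whose labels are at least $c$. Let
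$$E_e(c)=\{x_v(e)\mid c(v)=c\}\qquad(e\in\{0,1\}).$$
Call $c$ *skipped* if there are rational times $t,t'$ such that

- $f(t)\notin R(c)$ and $f(t')\notin L(c)$, and
- the restriction of $f$ to the interval between $t$ and $t'$ follows no list in the finite set $E_0(c)\times E_1(c)\times E_0(c)\times E_1(c)$.

Since $P_v=\vec s\,(I_v^{\mathcal C})$, the distance from $f(t)$ to a piece is uniformly computable. Together with Observation 2.1(4), this shows that the set of skipped cells is c.e.

We claim that no $c\in A$ is skipped. The images of the $A$-blocks of level $n$ divide $\mathbf\Gamma$ into consecutive subcurves. If two of these subcurves share a point, then their $\xi$-images intersect, so their labels are equal or lexicographically adjacent.

Suppose that $f(t)\notin R(c)$ and $f(t')\notin L(c)$. Then $f(t)$ lies in one of these subcurves with label less than $c$, and $f(t')$ lies in one with label greater than $c$. An entire subcurve with label $c$ therefore lies between $f(t)$ and $f(t')$. By Observations 3.8(1) and 2.1(2), $f$ follows the corresponding four-point list between times $t$ and $t'$. This proves the claim. By Lemma 2.2, only finitely many cells are skipped.

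Now suppose that $c=c(w)1$ is neither skipped nor in $A$, and let $J$ be a traversal of $P_w$. The interval $I_c$ lies in the interior of $I_{c(w)}$. Applying $\xi$ shows that $x_w(0)\notin R(c)$ and $x_w(1)\notin L(c)$. Both sets are closed, so there are rational $t,t'\in J$ with $f(t)\notin R(c)$ and $f(t')\notin L(c)$. Since $c$ is not skipped, $f$ follows within $J$ a list in $E_0(c)\times E_1(c)\times E_0(c)\times E_1(c)$. All points of this list lie in $f(J)=P_w$.

A point of $E_e(c)$ has the form $x_{v(1,i)}(e)$, where $c(v)=c(w)$. It lies in $P_v$ and is not an endpoint of $P_v$. If it also lies in $P_w$, then Observation 3.3(1) gives $\varphi_v^A=\varphi^A_w$. Since $c\notin A$, the point is then $x_{w(1,1)}(e)$.

The list thus alternates between the endpoints of $P_{w(1,1)}$, and Observation 2.1(3) completes the proof. ∎

*Proof of Theorem 3.2.* Parts 1 and 2 are Lemmas 3.6 and 3.7.

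For part 3, note that $\operatorname{range}(f)$ is a subcurve, so it contains pieces of every sufficiently large level. Fix $P_w\subseteq\operatorname{range}(f)$ whose level $m$ exceeds the levels of all the exceptions in Lemma 3.10. The path $f$ has a traversal of $P_w$.

For $k\ge m$, extend $w$ to an address $w_k$ of level $N_k$ by repeatedly appending $(1,1)$. Each extension preserves or increases the number of disjoint traversals. By Lemma 3.10, it at least doubles this number unless the new label is in $A$, and that happens at most $\log_4k\le k$ times. So $f$ has at least
$$2^{N_k-m-k}\ge2^{\ell_k-2k}=2^{h(2k)+1}$$
disjoint traversals of $P_{w_k}$. By (3.2),
$$\operatorname{diam}P_{w_k}\ge\frac{\lambda(c(w))}{2}\cdot\frac{\mu_{N_k}}{\mu_m}=C\,2^{-k},$$
where $C>0$ does not depend on $k$. For large $r$, take $k=\lceil r/2\rceil$. Then $C2^{-k}\ge2^{-r}$ and $2^{h(2k)+1}-1\ge2^{h(r)}$, as required.

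For part 4, choose addresses $v_0,v_1,\dots$, each extending the previous one by one letter, such that $x\in P_{v_n}\subseteq\operatorname{range}(f)$ for all $n$. By Lemma 2.2(1), infinitely many of their labels are outside $A$. Call a closed interval $J$ with rational endpoints *good* if $f(J)\supseteq P_{v_n}$ for some $n$, and hence for all large $n$. The domain of $f$ is good.

Let $J$ be good. Apply Lemma 3.9 to the computable path $f|_J$, and use Observation 3.8(2). We obtain an $n$ and times $t_0<t_1<t_2<t_3$ in $J$ at which $f$ alternates between the endpoints of $P_{v_n}$. Choose $t\in(t_1,t_2)$ with $f(t)\ne x$, and choose rationals $t'\in(t_1,t)$ and $t''\in(t,t_2)$. Then $[\min J,t']$ and $[t'',\max J]$ are good subintervals of $J$, separated by a time at which $f\neq x$.

Iterating gives an infinite binary tree of nested good intervals. By compactness, the intersection along each branch meets $f^{-1}(x)$. Different branches are separated by a time at which $f\ne x$, so they give different visits. Hence there are $2^{\aleph_0}$ visits.

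Finally, for each $j$ and all large $n$, each of the $2^j$ disjoint intervals at depth $j$ contains a traversal of $P_{v_n}$. So $f$ retraces a subcurve containing $x$ at least $2^j-1$ times. ∎

In the following corollaries we take $h(r)=r^2$, so that $\mathbf\Gamma$ is polynomial time computable.

**Corollary 3.11.** Every nonconstant computable path $f$ in $\mathbf\Gamma$ has infinite $p$-variation for all $p\ge1$. In particular, $f$ has infinite total length and is not Hölder continuous with any exponent. Moreover, $f$ has no nonzero derivative at any interior time.

*Proof.* By part 3 of the theorem, the $p$-variation is at least $2^{r^2-pr}$ for all large $r$. A path that is Hölder continuous with exponent $\alpha\le1$ has finite $(1/\alpha)$-variation.

Suppose that $f'(t)\neq0$. On a small rational interval around $t$, the quantity $f'(t)\cdot(f(u)-f(t))$ has the sign of $u-t$. The restriction of $f$ to this interval visits $f(t)$ only once. Also, $f(t)$ disconnects the range of this restriction, so it is not an endpoint of that range. This contradicts part 4. ∎

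**Corollary 3.12.** Parts 3 and 4 of Theorem 3.2 hold for all nonconstant paths in $\mathbf\Gamma$ that are computable relative to an oracle that computes no fixed-point free function. In particular, they hold relative to every c.e. oracle that does not compute the halting problem.

*Proof.* The computability of $f$ was used only to enumerate the exceptional sets of cells in Lemmas 3.9 and 3.10. By Lemma 2.2(3), these sets remain finite for such an oracle. Arslanov's criterion [1, 10] states that a c.e. set computes a fixed-point free function only if it computes the halting problem. ∎

By contrast, the halting problem computes a one-to-one parametrization of every simple, rectifiable, computable curve [5].

**Corollary 3.13.** There is a comeager subset of $\mathbf\Gamma$ that is disjoint from every simple curve having a computable parametrization of bounded retracing or of finite total length.

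*Proof.* Let $C$ be such a curve and $g$ such a parametrization. If $C$ contained a subcurve of $\mathbf\Gamma$, then $g$ would have a traversal of that subcurve. Restricting $g$ to a suitable rational subinterval of this traversal would give a nonconstant computable path in $\mathbf\Gamma$. Then $g$ would have both unbounded retracing and infinite total length, a contradiction.

Thus $C\cap\mathbf\Gamma$ is closed and nowhere dense in $\mathbf\Gamma$. There are only countably many such curves $C$. ∎

## 4 Smooth Curves That Must Be Retraced Often

In this section we prove the existence statements in I and II. The folds now occupy separate places and accumulate only at one endpoint.

**Construction 4.1.** Let $q\in\mathbb N$, and let $k_n\le2^n$ be positive integers computable in time polynomial in $n$.

(1) Obtain $D\subseteq\mathbb Z^+$ from Lemma 2.2 with $\operatorname{ph}(n)=n$. Let $\tau(n)$ be the running time on input $n$ of a fixed algorithm that halts exactly on $D$. Let $\varepsilon_n=2^{-2n-\tau(n)}$, so that $\varepsilon_n=0$ for $n\notin D$.

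(2) A particle starts at the origin. It performs *round* $n$ during the time interval $[1-\frac1n,\,1-\frac1{n+1}]$, which is divided into $4k_n+1$ equal slots, one for each move. The first move is a distance $2^{-n}$ to the right. The following four moves are then repeated $k_n$ times.

- Turn counterclockwise along a semicircle of radius $\varepsilon_n$, rising by $2\varepsilon_n$.
- Move a distance $2^{-n}$ to the left.
- Turn clockwise along a semicircle of radius $\varepsilon_n$, rising by $2\varepsilon_n$.
- Move a distance $2^{-n}$ to the right.

A semicircle of radius $0$ is a pause.

(3) When a fraction $u$ of a slot has elapsed, the particle has covered the fraction
$$\sigma(u)=\int_0^uv^q(1-v)^q\,dv\Big/\int_0^1v^q(1-v)^q\,dv$$
of the length of the move.

(4) Let $\vec p\,(t)$ be the position at time $t$, with $\vec p\,(1)=(1,\sum_n4k_n\varepsilon_n)$. Let $\mathbf\Lambda=\operatorname{range}(\vec p\,)$.

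Round $n$ has diameter $O(2^{-n})$, so $\vec p$ is continuous.

**Theorem 4.2.**

1. Let $q\in\mathbb N$ and $0<\alpha<1/(q+1)$. The $k_n$ can be chosen so that the following hold.
   - (a) $\vec p$ and its derivatives through order $q$ are Lipschitz and computable in polynomial time.
   - (b) The total length of $\vec p$ is finite and computable in polynomial time.
   - (c) $\mathbf\Lambda$ is simple, rectifiable, and smooth except at one endpoint.
   - (d) For every computable parametrization $f$ of $\mathbf\Lambda$ and all sufficiently large $r$, the path $f$ retraces some subcurve of diameter at least $2^{-r}$ at least $2^{\alpha r}$ times.
2. For $q=0$ and $k_n=\lceil2^n/n\rceil$, the curve $\mathbf\Lambda$ is polynomial time computable and satisfies (c), but all its computable parametrizations have infinite total length.

**Lemma 4.3.** The curve $\mathbf\Lambda$ is simple and is smooth except at $\vec p\,(1)$. For each computable parametrization $f$ of $\mathbf\Lambda$ and all but finitely many $n\notin D$, the path $f$ has $k_n+1$ disjoint traversals of the segment of length $2^{-n}$ covered in round $n$.

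*Proof.* In each round $n\notin D$, delete every move but the first. This does not change the range. Along the remaining path, the height never decreases, and it strictly increases on each semicircle. On each maximal stretch of constant height, the motion is in a single direction. The path is therefore one-to-one. Away from its final point, it consists locally of finitely many segments and semicircles whose directions match where they meet. This proves the first assertion.

Let $Y_n$ list the starting point of round $n$, followed by the final points of its $2k_n+1$ horizontal moves. These points are uniformly computable. If $n\in D$, they occur in order along $\mathbf\Lambda$, so $f$ follows $Y_n$. The set of $n$ for which $f$ does not follow $Y_n$ is thus c.e. and disjoint from $D$, hence finite.

If $n\notin D$, then $Y_n$ alternates between the endpoints of the segment covered in round $n$. Now apply Observation 2.1(3). ∎

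*Proof of Theorem 4.2.* The derivatives of $\sigma$ of orders $1,\dots,q$ vanish at $0$ and $1$, so $\vec p$ is $C^q$ on $[0,1)$. Within a slot of round $n$,
$$|\vec p^{\,(i)}(t)|=O\big(2^{-n}(n^2k_n)^i\big)\qquad(1\le i\le q+1).\tag{4.1}$$
We can approximate $\varepsilon_n$ within $2^{-r}$ by running the algorithm for $D$ for $r$ steps. At a rational time in round $n$, the explicit formulas for $\vec p$ and its first $q$ derivatives can therefore be evaluated within $2^{-r}$ in time polynomial in $n$, $r$, and the size of the input. The point $\vec p\,(1)$ is polynomial time computable as well, since $k_n\varepsilon_n\le2^{-n}$.

For part 1, choose a rational $\beta$ with $\alpha<\beta<1/(q+1)$, and let $k_n=2^{\lceil\beta n\rceil}$. The bounds in (4.1) then decay exponentially in $n$. Hence $\vec p$ is $C^q$ on $[0,1]$, and it and its derivatives through order $q$ are Lipschitz.

Beyond round $Cr$, for a suitable constant $C$, each of these functions is within $2^{-r}$ of its value at $1$. Together with the preceding paragraph, this proves (a).

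The total length of $\vec p$ is
$$\sum_{n\ge1}\big((2k_n+1)2^{-n}+2\pi k_n\varepsilon_n\big).$$
The terms are uniformly polynomial time computable and decay exponentially. This proves (b), and (c) follows from (b) and Lemma 4.3.

By Lemma 2.2(1), for each large $r$ there is an $n\notin D$ with $r-\log_4r-1\le n\le r$. For large $r$, this $n$ satisfies $k_n\ge2^{\alpha r}$. Lemma 4.3 now gives (d).

For part 2, the speed in round $n$ is $O(n^2)$ by (4.1), and the rounds from $n$ onward together have diameter $O(2^{-n})$. Thus $\vec p$ has a polynomial modulus, and it is polynomial time computable by the same evaluation procedure.

The $j$th element of $D$ is at least $4^j$, so $\sum_{n\in D}1/n<\infty$. The length of $\mathbf\Lambda$ is therefore
$$\sum_{n\ge1}2^{-n}+\sum_{n\in D}\big(2k_n2^{-n}+2\pi k_n\varepsilon_n\big)<\infty.$$
With Lemma 4.3, this gives (c).

The segments for distinct $n\notin D$ have disjoint interiors, so their traversals have disjoint interiors. By Lemma 4.3, the total length of any computable parametrization is at least some tail of the series $\sum_{n\notin D}k_n2^{-n}$. This series diverges, because $k_n2^{-n}\ge1/n$. ∎

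## 5 Limits on Forced Retracing

We now show that the rates in Theorems 3.2 and 4.2 are optimal, and that the curve of the main theorem could not have been smooth anywhere.

**Lemma 5.1.** Suppose that a path $f:[0,1]\to\mathbb R^2$ retraces a subcurve of diameter at least $2^{-r}$ at least $m$ times.

1. If $g$ is a modulus for $f$, then $m<2^{g(r+1)}$.
2. If $f^{(q)}$ is Lipschitz, then $m=O(2^{r/(q+1)})$, with a constant depending only on $f$ and $q$.

*Proof.* Each of the $m+1$ disjoint intervals has length greater than $2^{-g(r+1)}$. This gives part 1.

For part 2, we may assume that $m\ge q+1$. Some $q+1$ consecutive intervals lie in an interval $J$ of length at most $1/\lfloor(m+1)/(q+1)\rfloor=O(1/m)$. Choose points $x,x'$ of the subcurve with $|x'-x|\ge2^{-r}$, and let $u(t)$ be the component of $f(t)-x$ in the direction of $x'-x$.

The function $u$ has at least $q+1$ zeros in $J$. By Rolle's theorem, each of $u,u',\dots,u^{(q)}$ has a zero in $J$. If $L$ is a Lipschitz constant for $f^{(q)}$, it follows that $|u|\le L|J|^{q+1}$ on $J$. But $u$ also takes a value at least $2^{-r}$ on $J$. Hence $2^{-r}=O(m^{-(q+1)})$. ∎

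Part 2, applied to the given parametrization, shows that Theorem 4.2(1) fails for every $\alpha>1/(q+1)$. Part 1 gives the following characterization. Say that a curve *forces the rate* $2^h$ if each of its computable parametrizations, for all sufficiently large $r$, retraces some subcurve of diameter at least $2^{-r}$ at least $2^{h(r)}$ times.

**Theorem 5.2.** Let $h:\mathbb N\to\mathbb N$ be any function.

1. Some simple, rectifiable, computable plane curve forces the rate $2^h$ if and only if $h$ is bounded by a computable function.
2. Some simple, rectifiable, polynomial time computable plane curve forces the rate $2^h$ if and only if $h$ is bounded by a polynomial.

*Proof.* Sufficiency follows from Theorem 3.2. For necessity, apply Lemma 5.1(1) to a computable parametrization and its computable modulus, or to a polynomial time parametrization and its polynomial modulus. ∎

**Proposition 5.3.** If a simple computable plane curve $\Gamma$ has a smooth subcurve, then there is a one-to-one computable path in $\Gamma$.

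*Proof.* Work near an interior point of the smooth subcurve. After exchanging the coordinates if necessary, there is a rational rectangle $[a,b]\times[c,d]$ whose intersection with $\Gamma$ is the graph of a continuous function $g:[a,b]\to(c,d)$.

The distance to $\Gamma$ is a computable function. Given $t\in[a,b]$ and $r$, search for an open rational interval $J$ of length at most $2^{-r}$ such that $\{t\}\times([c,d]\setminus J)$ has positive distance from $\Gamma$. The search succeeds, and $g(t)\in J$. Thus $t\mapsto(t,g(t))$ is computable. ∎

## 6 Conclusion

A simple curve can be short and efficiently computable, and still force every computable parametrization to return to every point uncountably often. Every point of our curve $\mathbf\Gamma$ lies in subcurves that are retraced arbitrarily many times. However, some arbitrarily short subcurves are not retraced by $\vec s$ at all, for example those that straddle the boundary between two blocks of level $1$. We do not know whether this can be avoided.

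**Question.** Is there a simple, rectifiable, computable curve such that, for each computable parametrization $f$ and each $m$, *every* sufficiently short subcurve is retraced by $f$ at least $m$ times?

## References

[1] M. M. Arslanov. On some generalizations of a fixed point theorem. *Soviet Mathematics (Iz. VUZ)*, 25(5):1–10, 1981.

[2] R. H. Bing. Snake-like continua. *Duke Mathematical Journal*, 18:653–663, 1951.

[3] D. Daniel and T. H. McNicholl. Effective local connectivity properties. *Theory of Computing Systems*, 50, 2012. arXiv:1106.3318.

[4] J. Gillis. Note on a conjecture of Erdős. *Quarterly Journal of Mathematics, Oxford*, 10:151–154, 1939.

[5] X. Gu, J. H. Lutz, and E. Mayordomo. Curves that must be retraced. *Information and Computation*, 209:992–1006, 2011. arXiv:0802.4312.

[6] K.-I Ko. *Complexity Theory of Real Functions*. Birkhäuser, 1991.

[7] T. H. McNicholl. The power of backtracking and the confinement of length. *Proceedings of the American Mathematical Society*, 141, 2013. arXiv:1106.3310.

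[8] J. S. Miller. Effectiveness for embedded spheres and balls. *Electronic Notes in Theoretical Computer Science*, 66:127–138, 2002.

[9] E. L. Post. Recursively enumerable sets of positive integers and their decision problems. *Bulletin of the American Mathematical Society*, 50:284–316, 1944.

[10] R. I. Soare. *Recursively Enumerable Sets and Degrees*. Springer, 1987.

[11] K. Weihrauch. *Computable Analysis*. Springer, 2000.

[12] X. Zheng and R. Rettinger. Point-separable classes of simple computable planar curves. *Logical Methods in Computer Science*, 8(3:15):1–19, 2012. arXiv:1208.2245.
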